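\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\Rs}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\spn}{span}

\title{Universal Rigidity of Tensegrity Frameworks\\ from Stress Matrices of Lower Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Alfakih and Nguyen, a tensegrity framework on $n$ nodes in $\Rs^r$ is universally rigid if it has a proper positive semidefinite stress matrix of rank $n-r-1$ and every closed neighborhood, taken along bars and stressed members, affinely spans $\Rs^r$. We extend this theorem to lower ranks. For each $k\le r$, rank $n-r-1-k$ suffices if any $k+1$ closed neighborhoods that meet have a spanning intersection, and $k+1$ cannot be replaced by $k$. For rank $n-r-2$ we give a necessary and sufficient condition, in which the only obstruction besides affine motions is a quadric tangent to the members. For frameworks in general position, we show that dimensional rigidity implies universal rigidity if and only if $r\le 2$, and we give a combinatorial condition under which it does so in every dimension.
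\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected simple graph on $V=\{1,\ldots,n\}$ whose edges, or \emph{members}, are divided into \emph{bars}, \emph{cables} and \emph{struts}. A \emph{tensegrity framework} $(G,p)$ in $\Rs^r$ places each node $i$ at a point $p^i$. It is a \emph{bar framework} if all members are bars. We always assume that $r\ge1$ and that $p^1,\ldots,p^n$ affinely span $\Rs^r$. The framework is in \emph{general position} if any $r+1$ of these points are affinely independent.

A framework $(G,q)$, in a Euclidean space of any dimension, is \emph{dominated} by $(G,p)$ if passing from $p$ to $q$ changes the length of no bar, lengthens no cable and shortens no strut. We call $(G,p)$ \emph{universally rigid} if every such $q$ has the same pairwise distances as $p$. We call it \emph{dimensionally rigid} if the affine hull of every such $q$ has dimension at most $r$.

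A \emph{stress matrix} of $(G,p)$ is a symmetric $n\times n$ matrix $\Omega$ such that $\Omega_{ij}=0$ for distinct non-adjacent $i,j$, and such that $\sum_j\Omega_{ij}=0$ and $\sum_j\Omega_{ij}p^j=0$ for all $i$. Its rank is at most $n-r-1$. The \emph{stress} on a member $\{i,j\}$ is $\omega_{ij}=-\Omega_{ij}$, and $\Omega$ is \emph{proper} if the stress is nonnegative on cables and nonpositive on struts. Given $\Omega$, let $G^*$ be the graph on $V$ formed by all bars and by the cables and struts with non-zero stress. Let $N^*[i]$ consist of $i$ and its neighbors in $G^*$. A set of nodes \emph{spans} if its points affinely span $\Rs^r$.

Connelly \cite{con82} showed that a proper positive semidefinite stress matrix of rank $n-r-1$ forces every dominated framework to be an affine image of $(G,p)$. Alfakih and Ye \cite{ay13} excluded the non-congruent images for bar frameworks in general position. Their result was then strengthened as follows.

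\begin{thm}[Alfakih and Nguyen \cite{an13}]\label{thman}
A tensegrity framework $(G,p)$ in $\Rs^r$ with $n\ge r+2$ is universally rigid provided that:
\begin{enumerate}
\item it has a proper positive semidefinite stress matrix $\Omega$ of rank $n-r-1$;
\item $N^*[i]$ spans for every node $i$.
\end{enumerate}
\end{thm}

For bar frameworks, the best form of Condition 2 is known. Connelly, Gortler and Theran \cite{cgt18} proved that, given a stress matrix of rank $n-r-1$, a non-congruent affine image with the same bar lengths exists exactly when all bars lie on one quadric. They deduced that Condition 2 is needed only at $r$ affinely independent nodes.

Condition 1 is not necessary, even in general position, as an example of Connelly and Whiteley shows \cite[Example 2.1]{an13}. Connelly and Gortler \cite{cg15} characterized universal rigidity by a sequence of stresses together with a test for affine motions. A single positive semidefinite stress matrix of lower rank is known to suffice for a bar framework if it has the Strong Arnold Property (Alfakih \cite{alf17}). It also suffices if the higher-dimensional framework defined by its null space has no affine motion (Chen, Connelly, Nixon and Theran \cite[Section 3]{ccnt}). Both criteria are tests on the null space of $\Omega$.

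In this paper we lower the rank in Condition 1 under hypotheses that, like Condition 2, involve only $p$ and the graph. We also show that several of these hypotheses cannot be relaxed, and we determine the dimensions in which Condition 1 can be replaced by dimensional rigidity for frameworks in general position.

Section \ref{secmain} states the results. Section \ref{secpre} contains two elementary lemmas, and Section \ref{secd} studies dominated frameworks. The positive results are proved in Section \ref{secproof}, and the counterexamples are constructed in Section \ref{secex}.

\subsection{Notation}

Vectors in $\Rs^n$ are viewed as functions on $V$, and $e$ is the all-ones vector. The matrices with rows $(p^i)^T$ and $(q^i)^T$ are $P$ and $Q$. The column space of $[P\;\,e]$ is denoted by $\A$. It consists of the affine functions of $p$ and has dimension $r+1$. The elements of $\A^\perp$ are the \emph{affine dependencies} of $p$. The $i$th row of a matrix $Y$ is $Y_i$. For a set $\sigma$ of nodes,
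\[
N^*[\sigma]=\bigcap_{i\in\sigma}N^*[i]
\]
is its set of \emph{common closed neighbors} in $G^*$. A \emph{quadric} is the zero set of a non-zero polynomial of degree at most 2. For a polynomial $\varphi$ of degree at most 2, we write $\varphi(a,b)$ for the symmetric biaffine function with $\varphi(a,a)=\varphi(a)$. Finally, a symmetric $n\times n$ matrix is \emph{admissible} if it is zero on the diagonal and on the edges of $G^*$, nonnegative on the remaining cables, and nonpositive on the remaining struts.

\section{Main Results}\label{secmain}

The case $k=0$ of our first theorem is Theorem \ref{thman}.

\begin{thm}\label{thmk}
Let $0\le k\le r$, and let $(G,p)$ be a tensegrity framework in $\Rs^r$ with a proper positive semidefinite stress matrix $\Omega$ of rank at least $n-r-1-k$. Then $(G,p)$ is universally rigid if either of the following holds.
\begin{enumerate}
\item[(a)] For every non-empty set $\sigma$ of at most $k+1$ nodes, $N^*[\sigma]$ is empty or spans.
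\item[(b)] $k\ge2$, and for every non-empty set $\sigma$ of at most $k$ nodes, $N^*[\sigma]$ is empty or lies on no quadric.
\end{enumerate}
\end{thm}

The range $k\le r$ is the natural one. We shall see that if $G^*$ is connected, then (a) with $k=r+1$ implies universal rigidity whatever the rank of $\Omega$.

\begin{cor}\label{cork}
Let $0\le k\le r$, and let $(G,p)$ be in general position in $\Rs^r$ with a proper positive semidefinite stress matrix of rank at least $n-r-1-k$. If each node is non-adjacent in $G^*$ to at most $(n-r-1)/(k+1)$ other nodes, then $(G,p)$ is universally rigid.
\end{cor}

For $k\le1$ we can describe all the exceptions.

\begin{thm}\label{thmone}
Let $(G,p)$ be a tensegrity framework in $\Rs^r$ with a proper positive semidefinite stress matrix $\Omega$ of rank at least $n-r-2$. Then $(G,p)$ fails to be universally rigid if and only if one of the following holds.
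\begin{enumerate}
\item[(i)] The matrix $\big(\Phi(p^i-p^j)\big)$ is admissible for some non-zero quadratic form $\Phi$.
\item[(ii)] The matrix $\big(x_ix_j-\varphi(p^i,p^j)\big)$ is admissible for some $x\in\Rs^n\setminus\A$ and some polynomial $\varphi$ of degree at most $2$.
\end{enumerate}
If $\rank\Omega=n-r-1$, then it fails to be universally rigid if and only if $\big(\varphi(p^i,p^j)\big)$ is admissible for some non-zero $\varphi$ of degree at most $2$.
\end{thm}

For bar frameworks, the last sentence is the criterion of \cite{cgt18}. Case (i) is the familiar obstruction given by an affine motion. In case (ii), every edge $\{i,j\}$ of $G^*$ satisfies
\[
\varphi\big((1-t)p^i+tp^j\big)=\big((1-t)x_i+tx_j\big)^2 .
\]
So the line of each such member is tangent to the quadric $\varphi=0$, possibly at infinity, or lies on it. This leads to an analogue of Theorem \ref{thman} for rank $n-r-2$, with quadric cones in place of hyperplanes.

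\begin{cor}\label{corcone}
A tensegrity framework $(G,p)$ in $\Rs^r$ is universally rigid provided that:
\begin{enumerate}
\item it has a proper positive semidefinite stress matrix of rank at least $n-r-2$;
\item for every hyperplane, the nodes off that hyperplane induce a connected subgraph of $G^*$;
\item there are $r-1$ affinely independent nodes $v$, for each of which no non-zero quadratic form vanishes on all the vectors $p^j-p^v$, $j\in N^*[v]$.
\end{enumerate}
\end{cor}

For bar frameworks Condition 2 here is necessary, by Hendrickson's reflection argument \cite{hen92}. In general position it amounts to $(r+1)$-connectivity, and Condition 3 can be replaced by a combinatorial one.

\begin{thm}\label{thmgp}
Let $(G,p)$ be a tensegrity framework in general position in $\Rs^r$, with $n\ge r+2$. Then $(G,p)$ is universally rigid if either of the following holds.
\begin{enumerate}
\item[(a)] It has a proper positive semidefinite stress matrix of rank at least $n-r-2$, and $G^*$ is $(r+1)$-connected. If $r\ge3$, we also require that some $r-1$ nodes have at least $r+1$ common closed neighbors in $G^*$.
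\item[(b)] It is dimensionally rigid. If $r\ge3$, we also require that some $r-1$ nodes have at least $r+1$ common closed neighbors in the graph of bars.
\end{enumerate}
\end{thm}

In $\Rs^3$, the extra requirement is met by two triangles with a common edge, or by a copy of $K_{2,4}$. Part (a) covers the Connelly--Whiteley example, which is a 3-connected framework in the plane with $n=7$ and a positive semidefinite stress matrix of rank 3.

One would like to drop the extra requirement, so that universal and dimensional rigidity would always coincide in general position. The next theorem shows that this fails for every $r\geq3$, and it marks the limits of the other results.

\begin{thm}\label{thmex}
There exist bar frameworks in general position in $\Rs^r$ that are not universally rigid and have the following properties.
\begin{enumerate}
\item[(a)] For any $1\le k\le r$: there is a positive semidefinite stress matrix of rank $n-r-1-k$, and $N^*[\sigma]$ spans whenever $|\sigma|\le k$.
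\item[(b)] For any $r\ge3$: the framework is dimensionally rigid and $(r+1)$-connected, it has a positive semidefinite stress matrix of rank $n-r-2$, and some $r-1$ nodes have $r$ common closed neighbors.
\item[(c)] For any $r\ge1$ and any $m$: the graph is $m$-connected, there is a positive semidefinite stress matrix of rank $n-r-3$, and the points of each closed neighborhood have algebraically independent coordinates.
\end{enumerate}
\end{thm}

By (a), the number $k+1$ in Theorem \ref{thmk}(a) is optimal for every $k\geq1$. By (b), the number $r+1$ of common closed neighbors in Theorem \ref{thmgp} is optimal, and the rank in Theorem \ref{thman} cannot be lowered without some further hypothesis. By (c), no genericity of individual neighborhoods, combined with any connectivity, reaches below rank $n-r-2$. We do not know whether a connectivity much larger than $r+1$ could replace the extra requirement in Theorem \ref{thmgp}.

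The following example shows that, for every $k\ge1$, Theorem \ref{thmk} applies to frameworks with no stress matrix of rank greater than $n-r-1-k$.

\begin{exa}
Let $\Psi=\mathrm{diag}(1,1,0,\ldots,0)$ have order $k+2$, and put $m=\binom{k+3}{2}-1$. Choose $m$ generic pairs $(z,z')$ on the irreducible hypersurface $z^T\Psi z'=0$. Only multiples of $\Psi$ vanish on this whole hypersurface, so the only symmetric $\Psi'$ with $z^T\Psi'z'=0$ for all $m$ pairs are the multiples of $\Psi$. Any $k+2$ of the $2m$ vectors are linearly independent, because they can be specialized to the standard basis.

Add one more vector to make the sum zero, and let these $n=2m+1$ vectors be the rows of $Z$. Choose $p$ so that the columns of $Z$ form a basis of $\A^\perp$; then $r=n-k-3\ge k$. Let $G$ be the complete graph of bars with the $m$ pairs removed. Every stress matrix has the form $Z\Psi'Z^T$, and hence is a multiple of $Z\Psi Z^T$. This matrix is positive semidefinite of rank $2=n-r-1-k$.

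If $|\sigma|\le k+1$, then $N^*[\sigma]$ omits at most $k+1$ nodes, all of them paired. A non-zero element of $\A$ vanishing on $N^*[\sigma]$ would give a linear dependency among their rows of $Z$. So $N^*[\sigma]$ spans, and $(G,p)$ is universally rigid.
\end{exa}

\section{Preliminaries}\label{secpre}

We shall often use the following fact. If the columns of a symmetric matrix $Y$ lie in the column space of a matrix $W$ of full column rank, then $Y=WMW^T$ for some symmetric $M$.

\begin{lem}\label{lemdim}
Let $\K\supseteq\A$ be a subspace of $\Rs^n$ of dimension at most $r+1+k$, and let $U\subseteq V$ span. Then the space $\K_U$ of functions in $\K$ that vanish on $U$ has dimension at most $k$. If its dimension is $k$, then $\K=\A\oplus\K_U$.
\end{lem}

\begin{proof}
Since $U$ spans, $\A\cap\K_U=\{0\}$.
\end{proof}

To a configuration $q$ in $\Rs^s$ we attach the matrix $Y=Y(q)$ with entries
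\[
Y_{ij}=\tfrac12\big(\|p^i-p^j\|^2-\|q^i-q^j\|^2\big).
\]
Putting $f_i=\|q^i\|^2-\|p^i\|^2$, we have
\begin{equation}\label{eqY}
Y=QQ^T-PP^T-\tfrac12(fe^T+ef^T).
\end{equation}
In particular,
\begin{equation}\label{eqpos}
a^TYa=\|Q^Ta\|^2\qquad\text{for all } a\in\A^\perp .
\end{equation}
Call $U\subseteq V$ \emph{$q$-rigid} if $Y$ vanishes on $U\times U$. If such a set spans, there is a unique isometric embedding $\iota_U:\Rs^r\to\Rs^s$ with $q^i=\iota_U(p^i)$ for $i\in U$. The next lemma is the usual trilateration step.

\begin{lem}\label{lemtri}
Let $U$ be $q$-rigid and spanning. If $Y_w$ vanishes on $U$, then $q^w=\iota_U(p^w)$.
\end{lem}

\begin{proof}
Write $p^w=\sum_{i\in U}\lambda_ip^i$ with $\sum\lambda_i=1$. The vector $a$ with entry $1$ at $w$, minus the vector $\lambda$, is an affine dependency supported on $U\cup\{w\}$. Since $Y$ vanishes on this set, (\ref{eqpos}) gives $q^w=\sum\lambda_iq^i=\iota_U(p^w)$.
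\end{proof}

\section{Dominated Tensegrity Frameworks}\label{secd}

The first lemma rests on Connelly's energy argument \cite{con82}. For bar frameworks, the equation $\Omega Y=0$ is due to Alfakih \cite{alf17}.

\begin{lem}\label{lemY}
Let $\Omega$ be a proper positive semidefinite stress matrix of $(G,p)$, and let $(G,q)$ be dominated by $(G,p)$. Then $Y=Y(q)$ is admissible, $\Omega Q=0$ and $\Omega Y=0$.
\end{lem}

\begin{proof}
By domination, $Y$ is zero on bars, nonnegative on cables and nonpositive on struts. Hence $\omega_{ij}Y_{ij}\ge0$ on every member. By (\ref{eqY}),
\[
0\le\trace(Q^T\Omega Q)=\trace(\Omega Y)=-2\sum_{\{i,j\}\in E}\omega_{ij}Y_{ij}\le0 .
\]
Thus $\Omega Q=0$ and every product $\Omega_{ij}Y_{ij}$ is zero, so $Y$ is admissible. Now (\ref{eqY}) gives $\Omega Y=-\frac12(\Omega f)e^T$. The diagonal entries $\sum_j\Omega_{ij}Y_{ij}$ of this matrix vanish. Therefore $\Omega f=0$ and $\Omega Y=0$.
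\end{proof}

Conversely, if $Y(q)$ is admissible then $(G,q)$ is dominated by $(G,p)$. The following lemma produces such configurations.

\begin{lem}\label{lemconv}
Let $x^1,\ldots,x^n\in\Rs^s$, and let $\varphi$ have degree at most $2$. Suppose that the matrix $X=\big(x^i\cdot x^j-\varphi(p^i,p^j)\big)$ has zero diagonal. Then $Y(q)=\epsilon X$ for some configuration $q$ and some $\epsilon>0$.
\end{lem}

\begin{proof}
Let $\Phi$ be the quadratic part of $\varphi$, so that $\Phi(a-b)=\varphi(a)+\varphi(b)-2\varphi(a,b)$. For small $\epsilon>0$ there is a matrix $A$ with $\|Au\|^2=\|u\|^2-\epsilon\Phi(u)$ for all $u$. Put $q^i=(Ap^i,\sqrt\epsilon\,x^i)$. Then
\[
\|q^i-q^j\|^2-\|p^i-p^j\|^2=\epsilon(X_{ii}+X_{jj}-2X_{ij})=-2\epsilon X_{ij}. \qedhere
\]
\end{proof}

\subsection{The Case Where $p$ is in General Position}

The first assertion of the next lemma is due to Alfakih \cite{alf07} for bar frameworks; we use the proof in \cite{cg15}. The second is a variant of the reflection argument of \cite{hen92}.

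\begin{lem}\label{lemfold}
Let $(G,p)$ be dimensionally rigid and in general position, with $n\ge r+2$, and let $(G,q)$ be dominated by $(G,p)$. Then $q$ is an affine image of $p$, and the members with $Y(q)_{ij}=0$ form an $(r+1)$-connected graph $H$ on $V$.
\end{lem}

\begin{proof}
The configuration $\bar q^{\,i}=(p^i,q^i)/\sqrt2$ has $Y(\bar q)=Y(q)/2$. So it is dominated by $p$ and has dimension at most $r$. It projects onto a scaled copy of $p$, and is therefore an injective affine image of $p$. Hence $q$ is an affine image of $p$.

Suppose that $H$ is not $(r+1)$-connected. As $n\ge r+2$, we can partition $V$ into a set $D$ of exactly $r$ nodes and two non-empty sets $X,X'$ with no edge of $H$ between them. In $\bar q$, rotate $X'$ by a small angle about the affine hull of $D$, into a new dimension. Members within $D\cup X$ or within $D\cup X'$ keep their lengths. Members between $X$ and $X'$ are cables or struts whose inequalities are strict at $\bar q$, and these inequalities persist. The new framework is thus dominated by $(G,p)$. By general position it has dimension $r+1$, a contradiction.
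\end{proof}

In the next proof we regard $Y$ as a quadric through a lift of the framework. This point of view is standard for the Strong Arnold Property; see \cite{ss17,cgt18}.

\begin{lem}\label{lemgp}
Let $p$ be in general position, and let $H$ be an $(r+1)$-connected graph on $V$. If $r\ge3$, assume that some $r-1$ nodes have at least $r+1$ common closed neighbors in $H$. Let $Y$ be a symmetric matrix that vanishes on the diagonal and on the edges of $H$. If the columns of $Y$ lie in a space $\K\supseteq\A$ of dimension at most $r+2$, then $Y=0$.
\end{lem}

\begin{proof}
We may assume that $\dim\K=r+2$. Let $y^1,\ldots,y^n$ be the rows of a matrix whose columns form a basis of $\K$. These vectors span $\Rs^{r+2}$, and any $r+1$ of them are linearly independent. Moreover, $Y_{ij}=\langle y^i,y^j\rangle$ for a symmetric bilinear form on $\Rs^{r+2}$.

Let $\sigma$ be a set of $r-1$ nodes as in the hypothesis, or any set of $r-1$ nodes if $r\le2$. By Lemma \ref{lemdim}, the rows $Y_i$ with $i\in\sigma$ span a space of dimension at most 1. Suppose that $Y\ne0$. Choose $v$ with $Y_v\ne0$, taking $v\in\sigma$ if possible, and put $\tau=\sigma\cup\{v\}$. Then $r-1\le|\tau|\le r$, and $Y_i=c_iY_v$ for all $i\in\tau$ and suitable scalars $c_i$.

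Let $g=\langle y^v,\cdot\rangle$, $\Pi=\ker g$ and $T=\spn\{y^i:i\in\tau\}$. For $i\in\tau$ we have $\langle y^i,\cdot\rangle=c_ig$ and $g(y^i)=c_iY_{vv}=0$. So $T\subseteq\Pi$ and $T\perp\Pi$. The form therefore descends to $\Pi/T$, which has dimension 1 or 2.

Suppose that the form is non-zero on $\Pi/T$. Then the isotropic vectors of $\Pi$ lie in the union of at most two $r$-dimensional subspaces containing $T$. Each of these contains at most $r$ of the $y^j$, including those with $j\in\tau$. So at most $2r-|\tau|\le r+1$ of the $y^j$ lie in $\Pi$. But $v$ and its neighbors in $H$ give at least $r+2$ such vectors, a contradiction.

Hence the form vanishes on the hyperplane $\Pi$, which means that
\[
Y_{ij}=g(y^i)g'(y^j)+g'(y^i)g(y^j)
\]
for some linear functional $g'$. Since $Y$ is non-zero with zero diagonal, $g$ and $g'$ are linearly independent and $g(y^i)g'(y^i)=0$ for all $i$. The sets $\{i:g(y^i)\ne0\}$ and $\{i:g'(y^i)\ne0\}$ are thus non-empty and disjoint, and no edge of $H$ joins them. The remaining vectors $y^i$ lie in an $r$-dimensional subspace, so there are at most $r$ of them. This contradicts the connectivity of $H$.
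\end{proof}

\section{Proofs of Theorems \ref{thmk}--\ref{thmgp} and Their Corollaries}\label{secproof}

Whenever $\Omega$ is given, we write $\K=\ker\Omega$. If $(G,q)$ is dominated by $(G,p)$ and $Y=Y(q)$, then by Lemma \ref{lemY} each row $Y_i$ lies in $\K$ and vanishes on $N^*[i]$.

\begin{proof}[\bf Proof of Theorem \ref{thmk}]
We have $\dim\K\le r+1+k$. Let $(G,q)$ be dominated by $(G,p)$; we must show that $Y=0$. For $k=0$ this is immediate from Lemma \ref{lemdim}, so let $k\ge1$.

We first show that $N^*[v]$ is $q$-rigid for every node $v$. Let $\rho$ be the rank of the rows $Y_i$, $i\in N^*[v]$. For every $\sigma\subseteq N^*[v]$ the set $N^*[\sigma]$ contains $v$, so it is not empty. Under (a) we have $\rho\le k$. Indeed, $k+1$ independent rows, indexed by $\sigma$, would vanish on the spanning set $N^*[\sigma]$, contrary to Lemma \ref{lemdim}. This leaves two cases.

\emph{Case 1: (a) holds, or (b) holds and $\rho\le k-1$.} Choose $\rho$ nodes of $N^*[v]$ whose rows are independent, and add $v$ to obtain a set $\sigma$. By hypothesis $U=N^*[\sigma]$ spans, and $U\subseteq N^*[v]$. The chosen rows vanish on $U$, and hence so does $Y_i$ for every $i\in N^*[v]$. Thus $U$ is $q$-rigid, and Lemma \ref{lemtri} shows that $N^*[v]$ is $q$-rigid.

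\emph{Case 2: (b) holds and $\rho\ge k$.} Let $\sigma\subseteq N^*[v]$ be any set of $k$ nodes with independent rows, and put $U=N^*[\sigma]$. By Lemma \ref{lemdim}, $\K=\A\oplus\K_U$. Writing $Y=WMW^T$ in a basis adapted to this decomposition, we find a polynomial $\varphi$ of degree at most 2 with $Y_{ij}=\varphi(p^i,p^j)$ for all $i,j\in U$. Since $Y$ has zero diagonal and $U$ lies on no quadric, $\varphi=0$. So $U$ is $q$-rigid, and by Lemma \ref{lemtri} so is $\sigma$.

Now let $i,j\in N^*[v]$. If $Y_i$ and $Y_j$ are independent, then $i$ and $j$ lie in some such $\sigma$ because $k\ge2$, and so $Y_{ij}=0$. If they are dependent, say $Y_i=cY_j$, then $Y_{ij}=cY_{jj}=0$. Thus $N^*[v]$ is $q$-rigid in this case too.

If $v$ and $w$ are adjacent in $G^*$, then $N^*[v]\cap N^*[w]$ spans, so the embeddings $\iota_{N^*[v]}$ and $\iota_{N^*[w]}$ coincide. It remains to see that $G^*$ is connected. The matrix $\Omega$ is block diagonal with respect to the components of $G^*$. Each component spans, and so contributes at least $r+1$ to $\dim\K$. Since $\dim\K\le 2r+1$, there is only one component. Hence a single isometric embedding takes $p$ to $q$.
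\end{proof}

Let us also justify the remark on $k=r+1$. Given $v$, hypothesis (a) lets us enlarge $\{v\}$, one node at a time, to a clique $\sigma$ of $G^*$ with $r+1$ affinely independent points. By Lemma \ref{lemtri}, $q$ agrees with $\iota_\sigma\circ p$ on $N^*[\sigma]$. For $w\in N^*[v]$, the set $N^*[\sigma\cup\{w\}]$ spans, so the lemma gives $q^w=\iota_\sigma(p^w)$ as well. Thus $N^*[v]$ is $q$-rigid, and for connected $G^*$ the embeddings coincide as above.

\begin{proof}[\bf Proof of Corollary \ref{cork}]
If $|\sigma|\le k+1$, then $N^*[\sigma]$ omits at most $n-r-1$ nodes. By general position it spans.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmone}]
Suppose that $(G,q)$ is dominated by $(G,p)$ and that $Y\ne0$. By Lemma \ref{lemY}, $Y$ is admissible and the columns of $Q$ lie in $\K$. If they all lie in $\A$, then $q^i=Ap^i+b$ for some $A$ and $b$, and (i) holds with $\Phi(u)=\frac12(\|u\|^2-\|Au\|^2)$.

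Otherwise $\K=\A\oplus\Rs a$ for a unit vector $a\in\A^\perp$ with $Q^Ta\ne0$. We can then write
\[
Y=c\,aa^T+ag^T+ga^T+Y',
\]
where $g\in\A$ and $Y'$ is symmetric with columns in $\A$. By (\ref{eqpos}), $c=\|Q^Ta\|^2>0$. Put $x=\sqrt c\,a+g/\sqrt c$, so that $x\notin\A$. The matrix $xx^T-Y$ is symmetric with columns in $\A$, and therefore has the form $\big(\varphi(p^i,p^j)\big)$. This is (ii). If $\rank\Omega=n-r-1$, then $\K=\A$ and $Y$ itself has this form.

Conversely, suppose that (i) holds. For small $\epsilon>0$ choose $A$ with $\|Au\|^2=\|u\|^2-2\epsilon\Phi(u)$, and put $q^i=Ap^i$. Then $Y(q)=\epsilon\big(\Phi(p^i-p^j)\big)$ is admissible, and it is non-zero because $V$ spans. In case (ii), the given matrix is non-zero because $x\notin\A$, and Lemma \ref{lemconv} applies. For the last sentence of the theorem, apply Lemma \ref{lemconv} to $-\varphi$ with all $x^i=0$.
\end{proof}

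\begin{proof}[\bf Proof of Corollary \ref{corcone}]
By Condition 2, $G^*$ is connected. Case (i) of Theorem \ref{thmone} is excluded by Condition 3 if $r\ge2$, and by any edge of $G^*$ of non-zero length if $r=1$.

Suppose that (ii) holds. Write $\hat a=(a,1)$ and $\varphi(a,b)=\hat a^TM\hat b$ with $M$ symmetric of order $r+1$. For a node $v$ as in Condition 3, the function
\[
u\mapsto\varphi(p^v)\,\varphi(p^v+u)-\varphi(p^v,p^v+u)^2
\]
is a quadratic form in $u$. At $u=p^j-p^v$ with $j\in N^*[v]$ it takes the value $x_v^2x_j^2-(x_vx_j)^2=0$. So it is identically zero. If $x_v\ne0$, this says that $\rank M=1$. If $x_v=0$, it says that $M\hat p^v=0$. As there are $r-1$ affinely independent such nodes, $\rank M\le2$. Also $M\ne0$, since $\varphi(p^i)=x_i^2$ and $x\ne0$.

Suppose that $\rank M=1$. Then $\varphi=\ell^2$ for an affine function $\ell$, and $x_i=\pm\ell(p^i)$. On the edges of $G^*$ we have $x_ix_j=\ell(p^i)\ell(p^j)$. By Condition 2, the sign is therefore the same at all nodes with $\ell(p^i)\ne0$. Hence $x\in\A$, a contradiction.

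Suppose that $\rank M=2$. Write $M=L^TJL$, where $L$ maps onto $\Rs^2$ and $J$ is non-singular, and put $u^i=L\hat p^i$. Let $x_i\ne0$ and $j\in N^*[i]$. The Gram matrix of $u^i,u^j$ with respect to $J$ is $(x_i,x_j)^T(x_i,x_j)$, which is singular. It follows that $u^i\ne0$ and $u^j=(x_j/x_i)u^i$.

Let $X$ be a component of the subgraph of $G^*$ induced by $\{i:x_i\ne0\}$. The vectors $u^i$, $i\in X$, are non-zero and lie on one line through the origin, while $u^j=0$ for every neighbor $j$ of $X$ outside $X$. Some $u^w$ lies off this line. Choose a linear functional $h$ on $\Rs^2$ that is non-zero on the line and at $u^w$. Deleting the nodes at which the affine function $a\mapsto h(L\hat a)$ vanishes separates $X$ from $w$. This contradicts Condition 2.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmgp}]
Let $(G,q)$ be dominated by $(G,p)$. In case (a), Lemma \ref{lemgp} with $H=G^*$ gives $Y=0$.

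In case (b), let $H$ be the graph of Lemma \ref{lemfold}, which contains all bars. Since $q$ is an affine image of $p$, the columns of $Q$ lie in $\A$. By (\ref{eqY}), the columns of $Y$ lie in $\A+\Rs f$. Again Lemma \ref{lemgp} gives $Y=0$.
\end{proof}

\section{Proof of Theorem \ref{thmex}}\label{secex}

All frameworks in this section are bar frameworks, so $G^*=G$.

\subsection{Part (a)}

Let $n=r+1+k$ and $\Omega=0$, and let $G$ be the complete graph with $k$ disjoint edges removed. Any $k$ nodes have at least $r+1$ common closed neighbors, and in general position these span. Let $X$ be the symmetric matrix with entry $-1$ on the missing edges and $0$ elsewhere.

First place the two ends of each missing edge at the same point, with the $r+1$ resulting points affinely independent. Then $\A^\perp$ is spanned by the differences of the unit vectors at these ends, and $X$ is positive definite on $\A^\perp$. This remains true after a small perturbation of $p$ into general position.

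On $e^\perp$, the form $PP^T$ is positive semidefinite with null space $\A^\perp$. Hence $PP^T+\epsilon X$ is positive definite on $e^\perp$ for small $\epsilon>0$. Its compression to $e^\perp$ is the Gram matrix of a configuration $q$ with $Y(q)=\epsilon X$. So $(G,p)$ is not universally rigid. \qed

\medskip
If general position is not required, one obtains examples with $\Omega\ne0$ and arbitrarily large $n$. Replace a node by a clique of coincident copies, and let $\Omega$ be the Laplacian of that clique.

\subsection{Part (b)}

The nodes of $G$ are the pairs $(i,j)$ with $1\le i\le3$ and $1\le j\le r$, and two nodes are adjacent when they agree in one coordinate. Thus $n=3r$, and the nodes $(1,1),\ldots,(1,r-1)$ have exactly $r$ common closed neighbors. Define $x,y\in\Rs^V$ by $x(i,j)=i$ and $y(i,j)=j$. Since $r\ge3$, a line in the plane contains at most $r$ of the pairs. Therefore
\begin{equation}\label{eqgrid}
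\text{no non-zero element of $\spn\{e,x,y\}$ vanishes on $r+1$ nodes.}
\end{equation}

\emph{The stress matrix.} Let $L\subset\Rs^r$ be the plane of affine functions of $j$, and let $\pi$ be the orthogonal projection onto $\Lambda=L^\perp$. Take positive definite operators $R_2,R_3$ on $\Lambda$. Put $R_1=I+R_2+R_3$, and write $\|u\|_i^2=u\cdot R_i^{-1}u$ for $u\in\Lambda$. We encode $F\in\Rs^V$ by the vectors
\[
g_1=F(1,\cdot),\qquad g_2=-2F(2,\cdot),\qquad g_3=F(3,\cdot),
\]
and define the symmetric matrix $\Omega$ by
\[
F^T\Omega F=\|g_1+g_2+g_3\|^2+\|\pi g_2\|_2^2+\|\pi g_3\|_3^2-\|\pi g_1\|_1^2 .
\]
No term couples two non-adjacent nodes. With $w=R_1^{-1}\pi g_1$, expanding the squares shows that
\[
F^T\Omega F=\|g_1+g_2+g_3-w\|^2+\|\pi g_2+R_2w\|_2^2+\|\pi g_3+R_3w\|_3^2 .
\]
Hence $\Omega$ is positive semidefinite, and $\K=\ker\Omega$ consists of the $F$ with
\begin{equation}\label{eqker}
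g_1=R_1w+l_1,\qquad g_2=-R_2w+l_2,\qquad g_3=-R_3w+l_3,
\end{equation}
where $w\in\Lambda$, $l_i\in L$ and $l_1+l_2+l_3=0$. So $\dim\K=r+2$. The elements with $w=0$ form the space $\K_0=\spn\{e,x,y,xy\}$.

\emph{General position.} We claim that, for generic $(R_2,R_3)$, the restriction $\K\to\Rs^T$ is onto for every set $T$ of $r+1$ nodes. Fix $T$, and suppose that a non-zero functional $F\mapsto\sum_i a_i\cdot g_i$ supported on $T$ annihilates $\K$.

By (\ref{eqgrid}), the functionals supported on $T$ that annihilate $\K_0$ form a space of dimension at most $r-2$. This space does not depend on $R_2,R_3$. For its elements, $b_2=a_1-a_2$ and $b_3=a_1-a_3$ lie in $\Lambda$. By (\ref{eqker}), such a functional annihilates $\K$ exactly when
\begin{equation}\label{eqbad}
\pi a_1+R_2b_2+R_3b_3=0 .
\end{equation}
If $b_2=b_3=0$, then $a_1=a_2=a_3$ is a non-zero element of $L$. The support then has at least $3(r-1)>r+1$ nodes, which is impossible. Otherwise the map $(R_2,R_3)\mapsto R_2b_2+R_3b_3$ sends pairs of symmetric operators onto $\Lambda$, so (\ref{eqbad}) imposes $r-2$ independent linear conditions on the pair. Up to scaling, the functional varies in a family of dimension at most $r-3$. Thus the bad pairs form a semialgebraic set of positive codimension, and the claim follows.

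Fix a generic positive definite pair. For each $T$, the elements of $\K$ that vanish on $T$ form a line. By (\ref{eqgrid}), this line is not contained in $\spn\{e,x,y\}$. So we may choose a hyperplane $\A$ of $\K$ that contains $e,x,y$ and none of these finitely many lines. Let $e,x,y,z_1,\ldots,z_{r-2}$ be a basis of $\A$, and put $p=(x,y,z_1,\ldots,z_{r-2})$. Then $p$ is in general position, and $\Omega$ is a stress matrix of $(G,p)$ of rank $n-r-2$.

\emph{Rigidity.} The form $\Phi(u)=u_1u_2$ vanishes on the direction of every bar. By Theorem \ref{thmone}(i), $(G,p)$ is not universally rigid.

Let $X=\big(\Phi(p^v-p^w)\big)$. Its rows are non-zero elements of $\K_0$, and $X_{vw}\ne0$ for distinct non-adjacent $v,w$. Let $(G,q)$ be dominated by $(G,p)$, and put $Y=Y(q)$. Both $X_v$ and $Y_v$ lie in $\K$ and vanish on $N^*[v]$, which has $r+2$ nodes. Hence $Y_v=c_vX_v$ for some scalar $c_v$. By symmetry, $c_v=c_w$ whenever $v$ and $w$ are non-adjacent. The complement of $G$ is connected, so $Y=cX$.

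Since $a^TXa=0$ for all $a\in\A^\perp$, equation (\ref{eqpos}) shows that the columns of $Q$ lie in $\A$. Thus $(G,p)$ is dimensionally rigid. Finally, Lemma \ref{lemfold} with $q=p$ shows that $G$ is $(r+1)$-connected. \qed

\subsection{Part (c)}

We may assume that $m\ge r+1$. Take disjoint sets $A_0,A_1,A_0',A_1'$ of size $m$ and a set $D$ of size $r-1$. The graph $G$ consists of the four cliques
\[
A_0\cup A_1,\qquad A_0\cup D,\qquad A_0'\cup A_1',\qquad A_0'\cup D,
\]
together with a perfect matching $i\mapsto i'$ from $A_1$ to $A_1'$. After the deletion of fewer than $m$ nodes, $A_0$ and $A_0'$ are still non-empty and some matching edge survives. So $G$ is $m$-connected. Note that each closed neighborhood contains at most one matched pair.

\emph{The configuration.} Choose $t>0$ and all coordinates of $p$, except the first coordinates of the nodes in $A_1'$, to be algebraically independent. If $r\ge2$, let $\ell_1,\ell_2$ be the affine functions vanishing on $D$ such that $\ell_h(a)-a_h$ depends only on $a_3,\ldots,a_r$. If $r=1$, let $\ell_1(a)=a$ and $\ell_2(a)=1$. Determine the remaining coordinates by
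\begin{equation}\label{eqpair}
\ell_1(p^i)\,\ell_1(p^{i'})+t\,\ell_2(p^i)\,\ell_2(p^{i'})=0\qquad(i\in A_1).
\end{equation}
The numbers $t$ and $p^i_h$ generate a field of transcendence degree $rn+1-m$. Each equation (\ref{eqpair}) can be solved for the first coordinate of either of its two nodes, or for $t$.

Let $U$ contain at most one matched pair. Solve the equation of that pair, if there is one, for $t$. Solve each of the other equations for the first coordinate of a node outside $U$. The $rn+1-m$ remaining numbers generate the whole field, so they are algebraically independent. They include all coordinates of $U$. This applies in particular to every closed neighborhood.

Now let $U$ be any set of $r+1$ nodes. Solve the equation of each pair not contained in $U$ for a node outside $U$. We see that the points of $U$ are generic, except that for each pair contained in $U$ the point $p^{i'}$ is generic on the hyperplane (\ref{eqpair}). This hyperplane misses $p^i$, because $t>0$. List these exceptional points last. The affine hull of the points preceding $p^{i'}$ has dimension at most $r-1$ and contains $p^i$. So it does not contain the hyperplane, and hence does not contain $p^{i'}$. Thus $p$ is in general position.

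\emph{The stress matrix and the motion.} For each of the four cliques, take the orthogonal projection onto the affine dependencies supported on that clique, and let $\Omega$ be the sum of these projections. It is a positive semidefinite stress matrix. Since $A_0$ and $A_0'$ span, its null space consists of the functions that are affine on $A_0\cup A_1\cup D$ and affine on $A_0'\cup A_1'\cup D$. This space has dimension $2(r+1)-(r-1)=r+3$, so $\rank\Omega=n-r-3$.

Put $\xi=(\ell_1,\sqrt t\,\ell_2)$ and $\varphi(a,b)=\xi(a)\cdot\xi(b)$. Let $x^i=-\xi(p^i)$ for $i\in A_0'\cup A_1'$, and $x^i=\xi(p^i)$ otherwise. The matrix $X$ of Lemma \ref{lemconv} equals $-2\varphi(p^i,p^j)$ for $i\in A_0\cup A_1$ and $j\in A_0'\cup A_1'$, and it vanishes on all other unordered pairs and on the diagonal. By (\ref{eqpair}) it vanishes on the matching, so it is admissible. It is non-zero on $A_0\times A_0'$. Hence $(G,p)$ is not universally rigid. \qed

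\end{document}
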